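# The Second Term of the Regret in Bandit Problems: An Exact Series Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an additive constant, how slowly the expected number of pulls of a suboptimal arm can grow under a uniformly super-fast convergent strategy. For bounded rewards and for regular exponential families, a growth rate is attainable if and only if it passes a simple series test. In particular, one anytime strategy attains $(\ln T-\frac32\ln\ln T)/\mathcal K_{\inf}+O(1)$ on all bandit problems, and the coefficient $3/2$ cannot be increased. The optimal coefficient is $5/2$ when the horizon is known, and both coefficients gain $1/2$ when only one problem is targeted. The single-problem lower bound holds in all well-behaved models, but its converse does not: in some such models, the second-order term is positive and of order at least $\sqrt{\ln T}$.

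## 1. Introduction.

A reasonable bandit strategy must pull a suboptimal arm $a$ at least about $(\ln T)/\mathcal K_a$ times in $T$ rounds, where $\mathcal K_a$ is an infimum of Kullback-Leibler divergences (Lai and Robbins [12], Burnetas and Katehakis [3]). Garivier, Ménard and Stoltz [8, Theorem 5] refined this bound for *uniformly super-fast convergent* strategies, that is, those satisfying $\mathbb E[N_a(T)]\le C(\ln T)/\Delta_a^2$ on all problems. Their bound reads
$$\mathcal K_a\,\mathbb E[N_a(T)]\ \ge\ \ln T-9\ln\ln T-O(1).$$
In the other direction, Garivier, Hadiji, Ménard and Stoltz [7] attain $\ln T-\ln\ln T+O(1)$ for bounded rewards and a known horizon. We close the gap between these results, improving both of them.

**First contribution: a series test.** Consider bounded rewards or a regular exponential family, and let $\varphi$ be nondecreasing. We show that some uniformly super-fast convergent strategy satisfies $\mathcal K_a\mathbb E[N_a(T)]\le\varphi(T)+O(1)$

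- on a given problem if and only if $\ \sum_{t\le T}e^{-\varphi(t)}=O\big((\ln T)^{3}\big)$;
- on all problems if and only if $\ \sum_{t\le T}e^{-\varphi(t)}=O\big((\ln T)^{5/2}\big)$.

We also solve the case of a known horizon. For $\varphi(T)=\ln T-\alpha\ln\ln T$, the largest attainable values of $\alpha$ are as follows.

| | one given problem | all problems |
|---|---|---|
| anytime strategies | $2$ | $3/2$ |
| known horizon | $3$ | $5/2$ |

**Second contribution: the scope of the test.** The first condition above is necessary in every well-behaved model in the sense of [8], and we show by an example that it is not sufficient in all of them. We also describe, through their packing dimension, the sets of problems on which $3/2$ can be beaten. Finally, we show how the coefficients depend on the uniform bound required of the strategies, and that no second-order lower bound survives if this requirement is dropped.

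### 1.1. Setting.

A bandit problem $\underline\nu=(\nu_1,\dots,\nu_K)$, with $K\ge2$, consists of distributions from a model $\mathcal D$. We write $\mu_a=E(\nu_a)$ for their expectations, $\mu^\star=\max_a\mu_a$ and $\Delta_a=\mu^\star-\mu_a$. The $n$-th pull of arm $a$ returns $X_{a,n}\sim\nu_a$. All these variables are independent, and $\overline X_{a,n}$ is the average of $X_{a,1},\dots,X_{a,n}$.

A strategy chooses the arm $A_{t+1}$ from the history $\mathcal F_t$ of the first $t$ rounds, which includes its auxiliary randomization. It does not know the horizon unless we say so. With $N_a(T)$ the number of pulls of $a$ up to round $T$, the regret is $R_T=\sum_a\Delta_a\mathbb E[N_a(T)]$. We set
$$\mathcal K_{\inf}(\nu,m)=\inf\{\mathrm{KL}(\nu,\nu'):\nu'\in\mathcal D,\ E(\nu')>m\},\qquad \mathcal K_a=\mathcal K_{\inf}(\nu_a,\mu^\star).$$

**Models.** Following [8], a model is *well behaved* if, for every $m$ interior to its set of expectations and every $\nu\in\mathcal D$ with $E(\nu)<m$,
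$$\mathcal K_{\inf}(\nu,m+\varepsilon)\le\mathcal K_{\inf}(\nu,m)+\omega\varepsilon\qquad\text{for }0<\varepsilon<\varepsilon_0,$$
with $\omega=\omega(\nu,m)$ and $\varepsilon_0=\varepsilon_0(m)>0$. The two main examples of [8] are the following.

- **(B)** All distributions over $[0,1]$ with expectation less than $1$. We set $I=(0,1)$. A *range* means the interval $J=[0,1)$.
- **(E)** A regular one-parameter exponential family, with densities $e^{\theta y-b(\theta)}$ for $\theta$ in an open interval $\Theta$. We set $I=b'(\Theta)$ and let $\theta_m$ be the parameter with expectation $m$. A *range* means any compact interval $J\subset I$.

Given a range $J$, we let $V$ be the largest variance of a distribution of the model with expectation in $J$.

**Strategies.** Throughout, $\beta\ge1$ and $\gamma\ge2$ are fixed, and $\kappa=\beta+\gamma$.

**Definition 1.** A strategy is *$(\beta,\gamma)$-fast* if there is a constant $C$ such that, for all problems, all suboptimal arms $a$ and all $T\ge2$,
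$$\mathbb E[N_a(T)]\le C\,(\ln T)^\beta/\Delta_a^\gamma.\tag{1}$$
In model (E), $C$ may depend on a range containing all the $\mu_k$.

Uniform super-fast convergence is the case $(\beta,\gamma)=(1,2)$, so $\kappa=3$. The relaxation in model (E) is needed when $I$ is unbounded, because the first arm pulled may then have an arbitrarily large gap.

**Definition 2.** A *pair* $(\underline\nu,a)$ is a problem together with one of its suboptimal arms. A strategy *attains* $\varphi$ at this pair if $\mathcal K_a\mathbb E[N_a(T)]\le\varphi(T)+O(1)$, where the $O(1)$ may depend on the pair.

### 1.2. Second-order terms: a short literature review.

**Bandits.** A negative term of order $\ln\ln T$ was first obtained by Honda and Takemura [11, Theorem 5], for the IMED strategy. The bound of [7] quoted above is for KL-UCB-Switch, whose anytime version has a remainder $O((\ln T)^{6/7})$. That strategy is also minimax optimal, a property we do not study. Honda [9] analyzes exploration levels $\ln(t/N_a^\alpha)$ and expects them to give negative second-order terms too. Ramdas [18] characterizes the models in which the first-order bound is attainable.

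On the side of lower bounds, retuning one parameter in the proof of [8] replaces $9$ by $3$. The lower bound in the bottom-left cell of the table is therefore essentially theirs. To our knowledge, the series test, the other three lower bounds and the four upper bounds are new.

**Ideas borrowed from sequential testing and coding.** Our strategy uses the method of mixtures of Robbins [20]. For bounded rewards, the factors being mixed come from the dual formula for $\mathcal K_{\inf}$ of Honda and Takemura [10]. Mixtures of such factors appear in [1, 15]; see Orabona [14] on the choice of the prior in tests.

For tests of power one, the analogue of the $\frac12\ln\ln T$ cost of an unknown alternative is due to Pollak and Siegmund [17] and Pollak [16]. Our counting argument in Section 3 is modeled on that of Rissanen [19]. A link between packing dimension and gambling appears in [2]. Square-root terms caused by tied alternatives are known in multihypothesis testing [6, 13].

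### 1.3. Outline.

Section 2 sums the fundamental inequality of [8] over rounds and over problems, and applies it to well-behaved models. Section 3 treats families of problems with a common closest alternative. Section 4 builds the matching strategy, and Section 5 derives the series test (Theorem 4). Section 6 gives the counterexample. The classical facts (F1)–(F5) are stated in the appendix. The letter $c$ denotes positive constants that may change from line to line.

## 2. A summed inequality, and a first application.

### 2.1. The inequality.

Fix a strategy, an arm $a$, a problem $\underline\nu'$, and a finite family $(\underline\nu^j)_{j\in F}$ of problems that differ from $\underline\nu'$ only at arm $a$. Write $\mathbb E'$ and $\mathbb E_j$ for the corresponding expectations.

**Lemma 1.** *Let $T\ge2$ and $\omega\ge 0$. Assume that $\mathrm{KL}(\nu_a^j,\nu'_a)\le k_j+\omega/\ln T$, where $k_j\ge k>0$. Let $g_{j,t}>0$ be $\mathcal F_t$-measurable with $\sum_jg_{j,t}\le1$. Then*
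$$\sum_{j\in F}\ \sum_{\sqrt T<t\le T}\exp\Big(-k_j\mathbb E_j[N_a(t)]+\mathbb E_j[\ln g_{j,t}]\Big)\le|F|+e^{(\omega+3)/k}\Big(2\,\mathbb E'[T-N_a(T)]+1+\ln T\Big).$$

*Proof.* Let $G_t=\{N_a(t)\le t/2\}$ and $h_t=\mathbb 1_{G_t}+t^{-1}\mathbb 1_{G_t^c}$. By Markov's inequality,
$$\mathbb E_j[\ln h_t]\ge-\frac{2\ln t}{t}\,\mathbb E_j[N_a(t)].$$
Facts (F1) and (F2), applied to $g_{j,t}h_t$, thus give
$$\exp\Big(-\mathbb E_j[N_a(t)]\Big(\mathrm{KL}(\nu^j_a,\nu_a')+\frac{2\ln t}t\Big)+\mathbb E_j[\ln g_{j,t}]\Big)\le\mathbb E'[g_{j,t}h_t].\tag{2}$$

If $\tau$ is the last $t\le T$ at which $G_t$ holds, then
$$\sum_{t\le T}\mathbb 1_{G_t}\le\tau\le2\big(\tau-N_a(\tau)\big)\le2\big(T-N_a(T)\big).$$
So the right-hand sides of (2) sum, over $j$ and $t\le T$, to at most $2\mathbb E'[T-N_a(T)]+1+\ln T$.

Now consider the sum in the statement. The terms with $k_j\mathbb E_j[N_a(t)]>\ln T$ contribute at most $|F|$ in total. For $t>\sqrt T$, we have $(2\ln t/t)\ln T\le4(\ln t)^2/t\le3$. Hence every other term satisfies
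$$\mathbb E_j[N_a(t)]\Big(\mathrm{KL}(\nu^j_a,\nu_a')+\frac{2\ln t}t\Big)\le k_j\mathbb E_j[N_a(t)]+\frac{\omega+3}{k},$$
and (2) concludes the proof. $\square$

We will use the following remark, obtained by iterating $T\mapsto\lfloor\sqrt T\rfloor$ and summing a geometric series. For $z_t\ge0$ and $s>0$,
$$\sum_{\sqrt T<t\le T}z_t=O\big((\ln T)^s\big)\quad\Longrightarrow\quad\sum_{t\le T}z_t=O\big((\ln T)^s\big).\tag{3}$$

### 2.2. Application: a lower bound for all well-behaved models.

**Theorem 1.** *Consider a well-behaved model and a strategy satisfying (1) with constant $C$. Let $(\underline\nu,a)$ be a pair with $0<\mathcal K_a<\infty$ and $\mu^\star$ interior to the set of expectations, and let $\omega=\omega(\nu_a,\mu^\star)$. For all $T\ge 2$ with $1/\ln T<\varepsilon_0(\mu^\star)$,*
$$\sum_{\sqrt T<t\le T}e^{-\mathcal K_a\mathbb E[N_a(t)]}\le1+e^{(\omega+3)/\mathcal K_a}\Big(2KC(\ln T)^\kappa+1+\ln T\Big).$$
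*In particular, $\sum_{t\le T}e^{-\mathcal K_a\mathbb E[N_a(t)]}=O\big((\ln T)^\kappa\big)$.*

*Proof.* Let $\omega'>\omega$. There is $\nu'_a\in\mathcal D$ with $E(\nu_a')>\mu^\star+1/\ln T$ and $\mathrm{KL}(\nu_a,\nu_a')\le\mathcal K_a+\omega'/\ln T$. Once $\nu_a$ is replaced by $\nu_a'$, all other arms have gaps at least $1/\ln T$. By (1),
$$\mathbb E'[T-N_a(T)]\le KC(\ln T)^\kappa.\tag{4}$$
Apply Lemma 1 with a single problem and $g=1$, and let $\omega'$ decrease to $\omega$. The last claim follows from (3). $\square$

For $\kappa=3$, since $N_a(t)\le N_a(T)$, we get $\mathcal K_a\mathbb E[N_a(T)]\ge\ln T-3\ln\ln T-O(1)$. The sum says more. Indeed, $\sum_{2\le t\le T}(\ln t)^\alpha/t$ is of order $(\ln T)^{\alpha+1}$, so $\ln T-\alpha\ln\ln T$ cannot be attained for any $\alpha>2$.

## 3. Lower bounds for many problems at once.

In Sections 3 to 5, the model is (B) or (E).

### 3.1. Fibers.

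For $m\in I$, define
$$\begin{aligned}f_{\lambda,m}(y)&=1-\lambda+\lambda\,\frac{1-y}{1-m},&&\lambda\in\Lambda=(0,1],&&\text{in model (B)},\\ f_{\lambda,m}(y)&=\mathbb 1_{\{\lambda<\theta_m\}}\,e^{(\lambda-\theta_m)y-b(\lambda)+b(\theta_m)},&&\lambda\in\Lambda=\Theta,&&\text{in model (E)}.\end{aligned}$$

Let $\rho\in\mathcal D$ have expectation $m$ and positive variance. The *fiber* of $\rho$ is the set of distributions $f_{\lambda,m}\,\rho$, with $\lambda<\theta_m$ in model (E). We call $\lambda$ the *tilt* of such a distribution. Its expectation is $m-\lambda\operatorname{Var}(\rho)/(1-m)$ in model (B) and $b'(\lambda)$ in model (E). A fiber can thus be parametrized by tilt or by expectation, and the change of parameter is a diffeomorphism.

For model (B), the next lemma restates the dual formula of [10].

**Lemma 2.** *Let $m\in I$. Every $\nu\in\mathcal D$ with $E(\nu)<m$ lies in the fiber of some $\rho$ with expectation $m$. If $\nu=f_{\lambda,m}\,\rho$, then*
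$$\mathcal K_{\inf}(\nu,m)=\mathrm{KL}(\nu,\rho)=\int\ln f_{\lambda,m}\,\mathrm d\nu .$$

*Proof.* This is standard in model (E). In model (B), let $h(\lambda)=\int\mathrm d\nu/f_{\lambda,m}$. This function is continuous on $[0,1)$, with $h(0)=1$ and $h'(0)<0$.

If $h(\lambda)=1$ for some $\lambda\in(0,1)$, take $\rho=\nu/f_{\lambda,m}$. Otherwise $h(1)\le1$ by Fatou's lemma, and we take $\lambda=1$ and $\rho=\nu/f_{1,m}+(1-h(1))\delta_1$. In both cases $\rho$ is a probability distribution with $\nu=f_{\lambda,m}\,\rho$. The equality $\int f_{\lambda,m}\,\mathrm d\rho=1$ means that $E(\rho)=m$, and $\rho$ is not a Dirac mass since $\nu\neq\rho$.

If $E(\nu')>m$, then $\int f_{\lambda,m}\,\mathrm d\nu'\le1$, so (F2) gives $\mathrm{KL}(\nu,\nu')\ge\int\ln f_{\lambda,m}\,\mathrm d\nu=\mathrm{KL}(\nu,\rho)$. Conversely, for small $\varepsilon>0$, the distribution
$$\rho_\varepsilon=\Big(1-\frac{\varepsilon}{1-m}\Big)\rho+\frac{\varepsilon}{1-m}\,\delta_1\tag{5}$$
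has expectation $m+\varepsilon$, and $\mathrm{KL}(\nu,\rho_\varepsilon)\le\mathrm{KL}(\nu,\rho)-\ln\big(1-\varepsilon/(1-m)\big)$. $\square$

For any other tilt $\lambda'$ of the same fiber, it follows that
$$\int\ln f_{\lambda',m}\,\mathrm d\nu=\mathcal K_{\inf}(\nu,m)-\mathrm{KL}\big(f_{\lambda,m}\,\rho,\ f_{\lambda',m}\,\rho\big).\tag{6}$$
In particular, $\lambda$ is the unique maximizer of the left-hand side, so it is determined by $\nu$ and $m$. The *tilt of a pair* $(\underline\nu,a)$ is the tilt of $\nu_a$ for $m=\mu^\star$.

### 3.2. The lower bound along a fiber.

Fix an arm $a$ and the distributions of the other arms, with largest expectation $\mu^\star\in I$. Let $\nu_a$ vary in the fiber of some $\rho$ with expectation $\mu^\star$. We call the resulting family a *fiber of pairs*. We write $\nu^x$ for the element of the fiber with expectation $x$, and $\mathbb P_x$, $\mathbb E_x$, $\mathcal K_x$ for the associated quantities.

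**Theorem 2.** *Fix a constant $C$ and a compact interval $J_0$ of values of $x$. There are $C_1$ and $T_0$ with the following property. For all $T\ge T_0$, all strategies satisfying (1) at time $T$, and all sets $F\subset J_0$ whose points are at least $(\ln T)^{-1/2}$ apart,*
$$\sum_{x\in F}\ \sum_{\sqrt T<t\le T}e^{-\mathcal K_x\mathbb E_x[N_a(t)]}\le C_1(\ln T)^\kappa .$$

In model (E), $C$ refers to a range containing the expectations of the other arms and a neighborhood of $\mu^\star$.

*Proof.* **A common alternative.** Let $\varepsilon=1/\ln T$. Define $\underline\nu'$ by giving arm $a$ a distribution $\rho_\varepsilon$ with expectation $\mu^\star+\varepsilon$: the one in (5) in model (B), and the member of the family in model (E). Then (4) holds.

There are constants $k,\omega,v>0$ and $p,\chi>1$ such that, for all $x\in J_0$ and all large $T$,
$$\mathcal K_x\ge k,\qquad\mathrm{KL}(\nu^x,\rho_\varepsilon)\le\mathcal K_x+\omega\varepsilon,\qquad\operatorname{Var}(\nu^x)\le v,\qquad\int\Big(\frac{\mathrm d\nu^x}{\mathrm d\rho_\varepsilon}\Big)^p\mathrm d\rho_\varepsilon\le\chi .$$
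In model (B), this follows from Pinsker's inequality, the line after (5), and the bound $\mathrm d\nu^x/\mathrm d\rho_\varepsilon\le2/(1-\mu^\star)$. In model (E), it follows from the smoothness of $b$ and compactness. There, $p$ is taken so close to $1$ that $p\theta_x-(p-1)\theta_{\mu^\star+\varepsilon}$ stays in a compact subset of $\Theta$.

**Arm $a$ is pulled often enough to estimate $x$.** Let
$$n=\Big\lfloor\frac{p-1}{6\ln\chi}\,\ln T\Big\rfloor,\qquad \sqrt T<t\le T.$$
For large $T$ we have $n\le t/2$. Since $t-N_a(t)\le T-N_a(T)$, Markov's inequality and (4) give
$$\mathbb P'\big(N_a(t)<n\big)\le2KC(\ln T)^\kappa/\sqrt T\le T^{-1/3}.$$
This event depends on the rewards of arm $a$ only through the first $n$ of them. By Hölder's inequality,
$$\mathbb P_x\big(N_a(t)<n\big)\le\chi^{n/p}\,T^{-(p-1)/(3p)}\le T^{-(p-1)/(6p)}\le1/n .$$

Let $\hat x_t$ be the projection of $\overline X_{a,n}$ onto $J_0$ if $N_a(t)\ge n$, and $\min J_0$ otherwise. It is $\mathcal F_t$-measurable, and
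$$\mathbb E_x\big[(\hat x_t-x)^2\big]\le(v+|J_0|^2)/n\le c/\ln T .$$

**Choice of the weights.** Set $g_{x,t}=\frac13\exp\big(-(\hat x_t-x)^2\ln T\big)$. The spacing of $F$ gives
$$\sum_{x\in F}g_{x,t}\le\frac23\sum_{i\ge0}e^{-i^2}\le1 .$$
The previous step gives $\mathbb E_x[\ln g_{x,t}]\ge-c$. The claim follows from Lemma 1, from (4), and from $|F|\le1+|J_0|\sqrt{\ln T}$. $\square$

## 4. A matching strategy.

### 4.1. Description and performance bound.

The strategy has two parameters.

- A *prior* $\pi$, which is a probability distribution on $\Lambda$. We require $\pi(\{1\})>0$ in model (B), and $\int|\lambda|^{\kappa+1}\mathrm d\pi<\infty$ in model (E).
- A nondecreasing *exploration function* $L:\{1,2,\dots\}\to[1,\infty)$.

Let $D$ be the divergence of (F3). With the convention $\inf\emptyset=\sup I$, define
$$W_{a,n}(m)=\int\prod_{i=1}^nf_{\lambda,m}(X_{a,i})\,\mathrm d\pi(\lambda),\qquad u_{a,n}(\ell)=\inf\big\{m\in I:W_{a,n}(m)>e^\ell\big\},$$
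$$v_{a,n}(t)=\inf\big\{m\in I:\ m>\overline X_{a,n},\ \ nD(\overline X_{a,n},m)>3\ln t\big\}.$$
The second index is a conservative kl-UCB index [4]. It only serves to provide crude bounds that hold for every prior.

> **Strategy.** Pull each arm once. For $t\ge K$, let $A_{t+1}$ be an arm maximizing
> $$U_a(t)=\min\big\{u_{a,N_a(t)}(L(t)),\ v_{a,N_a(t)}(t)\big\}.$$

**Theorem 3.** *Assume that*
$$\sum_{t\le T}e^{-L(t)}\le C_L(\ln T)^\kappa\qquad\text{for all }T\ge2.\tag{7}$$
*Then the strategy is $(\beta,\gamma)$-fast. Moreover, let $d\ge0$, and let $(\underline\nu,a)$ be a pair whose tilt $\lambda$ satisfies*
$$\liminf_{r\to0}\ r^{-d}\,\pi\big([\lambda-r,\lambda+r]\big)>0.\tag{8}$$
*Then*
$$\mathcal K_a\,\mathbb E[N_a(T)]\le L(T)+\frac d2\ln L(T)+O(1).$$
*The constant in (1) and the $O(1)$ term depend on $L$ only through $C_L$.*

### 4.2. Properties of the indices.

We drop the subscript $a$ and consider i.i.d. rewards $X_i\sim\nu$ with expectation $\mu$. In model (E), we write $q_n(\theta)=n(\theta\overline X_n-b(\theta))$ for the log-likelihood, which is concave in $\theta$.

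The indices are nondecreasing in $\ell$ and in $t$. For $\ell\ge0$, both are at least $\overline X_n$. Indeed, if $m\le\overline X_n$, then $\prod_if_{\lambda,m}(X_i)\le1$. In model (B) this is the inequality of arithmetic and geometric means. In model (E) it holds because $q_n$ is nondecreasing up to $\theta_m$.

The first lemma shows that underestimating $\mu$ by much more than $1/\ell$ is far less likely than the nominal level $e^{-\ell}$.

**Lemma 3.** *Let $J$ be a range. For all $\ell\ge1$ and $\varepsilon>0$ with $\mu,\mu-\varepsilon\in J$,*
$$\mathbb P\big(\exists n:u_n(\ell)<\mu-\varepsilon\big)\le c\,e^{-\ell}(1+\varepsilon\ell)^{-\kappa-1},$$
*where $c$ depends only on the model, $J$, $\pi$ and $\kappa$. In model (B), this probability is at most $e^{-(1+\varepsilon)\ell}$.*

*Proof.* On this event, $W_n(m)>e^\ell$ for some $n$ and some $m<\mu-\varepsilon$.

**Model (B).** Let $\eta=\mu-m\in(\varepsilon,1)$ and $f=f_{\lambda,m}(y)$. We have $f^\eta\le1+\eta(f-1)$ by concavity. We also have $0\le f\le1/(1-m)$ and $f-1\le\lambda(1-y)/(1-m)$. Therefore
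$$f^{1+\eta}\le f+\eta f(f-1)\le f+\frac{\eta\lambda(1-y)}{(1-m)^2}\le f+\frac{\eta\lambda(1-y)}{(1-m)(1-\mu)}=f_{\lambda,\mu}(y).$$
By Jensen's inequality, $W_n(\mu)\ge W_n(m)^{1+\eta}\ge e^{(1+\varepsilon)\ell}$. As $W_n(\mu)$ is a nonnegative martingale with mean $1$, (F4) gives the second claim, which implies the first.

**Model (E).** For $\lambda<\theta_m$, let $z_\lambda=e^{q_n(\lambda)-q_n(\theta_m)}$. Concavity of $q_n$ at the points $\lambda<\theta_m<\theta_\mu$ gives
$$e^{q_n(\lambda)-q_n(\theta_\mu)}\ge z_\lambda^{\,1+(\theta_\mu-\theta_m)/(\theta_m-\lambda)}.$$
We have $\theta_\mu-\theta_m\ge\varepsilon/V$ and $e^\ell/2\ge e^{\ell/4}$. So, whenever $z_\lambda\ge e^\ell/2$, the right-hand side is at least $z_\lambda/w(\lambda)$, where
$$w(\lambda)=\exp\Big(-\frac{\varepsilon\ell}{4V(\theta_\mu-\lambda)}\Big).$$
Such $\lambda$ contribute more than $e^\ell/2$ to $W_n(m)=\int_{\lambda<\theta_m}z_\lambda\,\mathrm d\pi$. Hence the nonnegative martingale
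$$\int_{\lambda<\theta_\mu}e^{q_n(\lambda)-q_n(\theta_\mu)}\,w(\lambda)\,\mathrm d\pi(\lambda)$$
exceeds $e^\ell/2$ at some time. By (F4), this has probability at most $2e^{-\ell}\int_{\lambda<\theta_\mu}w\,\mathrm d\pi$.

Finally, for $s,y>0$,
$$e^{-s/y}\le c\,(1+s/y)^{-\kappa-1}\le c\,(1+y)^{\kappa+1}(1+s)^{-\kappa-1}.$$
We apply this with $s=\varepsilon\ell$ and $y=4V(\theta_\mu-\lambda)$, and use the moment condition on $\pi$. $\square$

The second lemma counts the pulls needed to bring the index below a target.

**Lemma 4.** *Let $m\in I$ with $m>\mu$, and let $\mathcal K=\mathcal K_{\inf}(\nu,m)$. Assume that the tilt $\lambda$ of $\nu$ satisfies (8). There is a constant $c$ such that, for all $\ell\ge1$,*
$$\sum_{n\ge1}\mathbb P\Big(u_n(\ell)>m-\frac1n\Big)\le\frac{\ell+\frac d2\ln\ell}{\mathcal K}+c .$$

*Proof.* The left-hand side is nondecreasing in $\ell$, so we may assume that $\ell$ is large. Let $\Gamma=[\lambda-\ell^{-1/2},\lambda+\ell^{-1/2}]$, except that $\Gamma=\{1\}$ when $\lambda=1$ in model (B). In all cases, $-\ln\pi(\Gamma)\le\frac d2\ln\ell+c$. Define the i.i.d. variables
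$$\xi_i=\frac1{\pi(\Gamma)}\int_\Gamma\ln f_{\lambda',m}(X_i)\,\mathrm d\pi(\lambda').$$

**Moments of $\xi_i$.** We claim that
$$\mathbb E[\xi_i]\ge\mathcal K-c/\ell,\qquad\mathbb E[\xi_i^2]\le c.\tag{9}$$
For the first bound, it suffices that the divergence in (6) be at most $c(\lambda-\lambda')^2$ on $\Gamma$. There are three cases.

- In model (E), this is Taylor's formula for $b$. Moreover, $\xi_i$ is affine in $X_i$ with bounded coefficients.
- In model (B) with $\lambda<1$, the functions $f_{\lambda',m}$ for $\lambda'\in\Gamma$ are uniformly bounded above and away from $0$. So $\xi_i$ is bounded, and the divergence is at most $\int(f_{\lambda,m}-f_{\lambda',m})^2/f_{\lambda',m}\,\mathrm d\rho\le c(\lambda-\lambda')^2$.
- In model (B) with $\lambda=1$, we have $\mathbb E[\xi_i]=\mathcal K$ and $\mathbb E[\xi_i^2]=\int f_{1,m}(\ln f_{1,m})^2\,\mathrm d\rho<\infty$.

**Moving the target.** Let $m_n=m-1/n$. There is $n_0$, independent of $\ell$, such that for $n\ge n_0$ and $\lambda'\in\Gamma$, on the event $\{\overline X_n\ge\mu-1\}$,
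$$\prod_{i\le n}f_{\lambda',m_n}(X_i)\ge e^{-c}\prod_{i\le n}f_{\lambda',m}(X_i).$$
In model (B), this follows from $f_{\lambda',m_n}\ge f_{\lambda',m}\,(1-m)/(1-m_n)$. In model (E), we take $n_0$ so large that $\theta_{m_n}>\sup\Gamma$. The logarithm of the ratio of the two products is then
$$q_n(\theta_m)-q_n(\theta_{m_n})\ge n(\theta_m-\theta_{m_n})(\overline X_n-m)\ge-c .$$
On the same event, Jensen's inequality now gives
$$\ln W_n(m_n)\ge\ln\pi(\Gamma)+\xi_1+\dots+\xi_n-c .$$

**Counting.** If $u_n(\ell)>m_n$, then $W_n(m_n)\le e^\ell$. With $y=\ell+\frac d2\ln\ell+c$, the sum in the statement is therefore at most
$$n_0+\sum_n\mathbb P\big(\overline X_n<\mu-1\big)+\sum_n\mathbb P\big(\xi_1+\dots+\xi_n\le y\big).$$
The first series converges by (F3). By (F5) and (9), the second is at most $y/(\mathcal K-c/\ell)+c$, which is at most $y/\mathcal K+c$. $\square$

### 4.3. Proof of Theorem 3.

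Fix a problem, a range $J$ containing its expectations, and an optimal arm $a^\star$.

**Step 1: underestimation of the optimal arm.** For $\varepsilon>0$ with $\mu^\star-\varepsilon\in J$, let
$$H_t(\varepsilon)=\big\{\exists n:u_{a^\star,n}(L(t))<\mu^\star-\varepsilon\big\}\cup\big\{\exists n\le4t:v_{a^\star,n}(t)<\mu^\star\big\}.$$
Outside $H_t(\varepsilon)$, we have $U_{a^\star}(s)\ge\mu^\star-\varepsilon$ for all $s\ge K$ with $t\le s\le4t$. By Lemma 3 and (F3),
$$\mathbb P\big(H_t(\varepsilon)\big)\le c\,e^{-L(t)}\big(1+\varepsilon L(t)\big)^{-\kappa-1}+4t^{-2}.$$

Condition (7) and monotonicity give $te^{-L(t)}\le C_L(\ln t)^\kappa$ for $t\ge2$. Since $L\ge1$, this implies $L(t)\ge c\ln t$. Splitting time into the blocks $2^{2^{j-1}}<t\le2^{2^j}$ and using (7) on each block, we get
$$\sum_{t\ge3}e^{-L(t)}\big(1+\varepsilon L(t)\big)^{-\kappa-1}\le C_L\sum_{j\ge1}\frac{2^{j\kappa}}{(1+c\,\varepsilon2^j)^{\kappa+1}}\le c\,\varepsilon^{-\kappa}.$$
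Combined with (7) itself, this yields
$$\sum_{t\le T}\mathbb P\big(H_t(\varepsilon)\big)\le c+c\min\{\ln T,\,1/\varepsilon\}^\kappa.\tag{10}$$

**Step 2: the uniform bound.** By (F3), for a suboptimal arm $k$ and $0<\varepsilon\le\Delta_k/4$,
$$\overline X_{k,n}\le\mu_k+\varepsilon\ \text{ and }\ n>\frac{6V\ln t}{\varepsilon^2}\quad\Longrightarrow\quad v_{k,n}(t)\le\mu_k+2\varepsilon<\mu^\star-\varepsilon.\tag{11}$$
Take $k=a$ and $\varepsilon=\Delta_a/4$. If $A_{t+1}=a$ with $t\ge K$, then either $H_t(\varepsilon)$ holds or a premise of (11) fails for $n=N_a(t)$. Each value of $n$ occurs at most once among such rounds. Hence
$$\mathbb E[N_a(T)]\le1+\sum_{t\le T}\mathbb P\big(H_t(\varepsilon)\big)+\frac{6V\ln T}{\varepsilon^2}+\sum_{n\ge1}e^{-n\varepsilon^2/(2V)}.$$
The last series is at most $2V/\varepsilon^2$, and the minimum in (10), raised to the power $\kappa$, is at most $(\ln T)^\beta\varepsilon^{-\gamma}$. Since $\beta\ge1$, $\gamma\ge2$ and $\Delta_a\le|J|$, this proves (1).

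**Step 3: the sharp bound.** Now let $\varepsilon$ be a quarter of the smallest positive gap, and let $t'=\lceil t/4\rceil$. Let $\mathcal E_t$ be the union of the following three events:

- $H_{t'}(\varepsilon)$;
- $\overline X_{k,n}>\mu_k+\varepsilon$ for some suboptimal arm $k$ and some $n\ge t^{1/3}$;
- $\overline X_{k,n}<\mu^\star-t^{-1/3}$ for some optimal arm $k$ and some $n\ge t/(2K)$.

By (10) and (F3), $\sum_t\mathbb P(\mathcal E_t)<\infty$. Choose $t_0$ such that all $t\ge t_0$ satisfy
$$t'\ge K,\qquad t^{1/3}>6V(\ln t)/\varepsilon^2,\qquad t'+K(t^{1/3}+1)\le t/2 .$$

Let $t\ge t_0$ and suppose that $\mathcal E_t$ fails. By Step 1 and (11), for $t'\le s\le t$, no suboptimal arm $k$ with $N_k(s)\ge t^{1/3}$ is pulled at round $s+1$. The suboptimal arms therefore receive at most $t'+K(t^{1/3}+1)\le t/2$ pulls up to round $t$. So some optimal arm has at least $t/(2K)$ pulls. Its index is at least its empirical mean, hence at least $\mu^\star-t^{-1/3}$.

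If in addition $A_{t+1}=a$ and $t\le T$, then $n=N_a(t)<t^{1/3}$, and
$$u_{a,n}(L(T))\ge U_a(t)\ge\mu^\star-t^{-1/3}>\mu^\star-1/n .$$
Consequently,
$$\mathbb E[N_a(T)]\le t_0+\sum_t\mathbb P(\mathcal E_t)+\sum_n\mathbb P\big(u_{a,n}(L(T))>\mu^\star-1/n\big),$$
and Lemma 4 gives the claimed bound. The function $L$ entered the constants only through (10), hence only through $C_L$. $\square$

## 5. The series test and its consequences.

### 5.1. Anytime strategies.

**Theorem 4.** *Consider model (B) or (E), and a nondecreasing function $\varphi$.*

*(i) For any pair $(\underline\nu,a)$, some $(\beta,\gamma)$-fast strategy attains $\varphi$ at this pair if and only if*
$$\sum_{t\le T}e^{-\varphi(t)}=O\big((\ln T)^{\kappa}\big).$$

*(ii) Some $(\beta,\gamma)$-fast strategy attains $\varphi$ at all pairs if and only if*
$$\sum_{t\le T}e^{-\varphi(t)}=O\big((\ln T)^{\kappa-1/2}\big).$$
*If this condition fails, then in every fiber of pairs, each $(\beta,\gamma)$-fast strategy attains $\varphi$ only on a set of Lebesgue measure zero.*

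*Proof.* **Necessity.** Fix a $(\beta,\gamma)$-fast strategy and a fiber of pairs, exhausted by increasing compact intervals $J_M$. The set where $\varphi$ is attained is the union over integers $M\ge1$ of
$$S_M=\big\{x\in J_M:\ \mathcal K_x\mathbb E_x[N_a(t)]\le\varphi(t)+M\text{ for all }t\big\}.$$
Let $P_M(T)$ be the largest cardinality of a subset of $S_M$ whose points are at least $(\ln T)^{-1/2}$ apart. Theorem 2 gives
$$P_M(T)\sum_{\sqrt T<t\le T}e^{-\varphi(t)}=O\big((\ln T)^\kappa\big).\tag{12}$$

Every pair lies in a fiber of pairs, by Lemma 2. If $\varphi$ is attained at that pair, then some $S_M$ is nonempty, and (12) and (3) give the condition in (i).

If $\varphi$ is attained on a set of positive outer measure, then some $S_M$ has outer measure $\sigma>0$. The intervals of radius $(\ln T)^{-1/2}$ around a maximal separated subset cover $S_M$. So $P_M(T)\ge\frac\sigma2\sqrt{\ln T}$, and (12) and (3) give the condition in (ii).

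**Sufficiency.** For (i), take $d=0$ and a prior with an atom at the tilt of the pair. For (ii), take $d=1$. In model (B), let $\pi$ be the average of $\delta_1$ and the uniform distribution. In model (E), let $\pi$ have density proportional to $e^{-\lambda^2}$ on $\Theta$. Then (8) holds at all the pairs concerned. Set
$$\tilde\varphi(t)=\max\big\{1,\min\{\varphi(t),\ln t\}\big\},\qquad L=\tilde\varphi-\frac d2\ln\tilde\varphi .$$
The function $L$ is nondecreasing and at least $1$. It satisfies (7), because
$$\sum_{t\le T}e^{-L(t)}\le(1+\ln T)^{d/2}\sum_{t\le T}\Big(e^{-\varphi(t)}+\frac1t\Big)=O\big((\ln T)^\kappa\big).$$
Theorem 3 applies, and $L+\frac d2\ln L\le\tilde\varphi\le\varphi+O(1)$. $\square$

Changing finitely many values of $\varphi$ is immaterial, so the theorem applies to $\ln T-\alpha\ln\ln T$. With $\kappa=3$, it gives the first row of the table. In terms of regret, one uniformly super-fast convergent anytime strategy satisfies, on all problems,
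$$R_T\le\sum_{a:\Delta_a>0}\frac{\Delta_a}{\mathcal K_a}\Big(\ln T-\frac32\ln\ln T\Big)+O(1).$$
Problems with a single suboptimal arm show that $3/2$ cannot be increased in this bound either.

**Remark 1.** Theorem 4 also holds, with the same proof, for the Bernoulli and the finitely supported submodels of (B). The constructions of Lemma 2, including the fibers and the alternatives (5), stay within these submodels.

**Remark 2.** Some uniform requirement such as (1) is indispensable. Step 3 of Section 4.3 uses (7) only to get $\sum_t\mathbb P(H_t(\varepsilon))<\infty$. In model (B), the bound $e^{-(1+\varepsilon)\ell}$ of Lemma 3 ensures this whenever $L(t)\sim\ln t$. Thus every nondecreasing $\varphi\sim\ln T$, for instance $\ln T-(\ln T)^{0.99}$, is attained at all pairs by some strategy.

### 5.2. Known horizon.

A strategy with known horizon is a sequence $(\psi_T)$ of strategies. In Definitions 1 and 2, $N_a(T)$ is then computed under $\psi_T$, and the constants do not depend on $T$.

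**Theorem 5.** *Consider model (B) or (E), and any function $\varphi$. Some $(\beta,\gamma)$-fast strategy with known horizon attains $\varphi$*

- *at a given pair if and only if $\varphi(T)\ge\ln T-\kappa\ln\ln T-O(1)$;*
- *at all pairs if and only if $\varphi(T)\ge\ln T-(\kappa-\frac12)\ln\ln T-O(1)$.*

*Proof.* Define $S_M$ as before, with $N_a(t)$ computed under $\psi_t$. Theorem 2 requires (1) only at time $T$, so it applies to $\psi_T$. Since $N_a(t)\le N_a(T)$ under $\psi_T$, it gives
$$P_M(T)\,(T-\sqrt T)\,e^{-\varphi(T)}=O\big((\ln T)^\kappa\big).$$
The two lower bounds on $P_M(T)$ used above give the two necessary conditions.

Conversely, for $T\ge3$, let $\psi_T$ be the strategy of Section 4 with
$$L(t)=\max\{1,\ \ln T-\kappa\ln\ln T\}\quad\text{for }t\le T,\qquad L(t)=\ln t\quad\text{for }t>T.$$
Since $t/(\ln t)^\kappa$ is increasing for $t\ge e^\kappa$, condition (7) holds with a constant independent of $T$. We conclude by Theorem 3, with the priors of the previous proof. $\square$

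**Remark 3.** An anytime strategy can match these values along the sparse sequence $T_j=2^{2^j}$. For example, the function equal to $\ln T_j-\kappa\ln\ln T_j$ on $(T_{j-1},T_j]$, for large $j$, passes test (i). The cost of an unknown horizon is therefore not paid at every $T$, which is why Theorem 4 involves a sum over time.

### 5.3. Exceptional sets.

The packing dimension $\dim_PS$ of a set $S\subset\mathbb R$ is the infimum of the numbers $d$ such that $S$ is a countable union of bounded sets of upper box dimension at most $d$. It is invariant under diffeomorphisms. It governs the transition between the two columns of the table.

**Theorem 6.** *Let $S$ be a nonempty subset of a fiber of pairs. The supremum of the numbers $\alpha$ such that some $(\beta,\gamma)$-fast anytime strategy attains $\ln T-\alpha\ln\ln T$ at every point of $S$ equals*
$$\kappa-1-\tfrac12\dim_PS .$$

*Proof.* Suppose that $\ln T-\alpha\ln\ln T$ is attained on $S$. The sum in (12) is of order $(\ln T)^{\alpha+1}$, so $P_M(T)=O((\ln T)^{\kappa-1-\alpha})$. Each nonempty $S_M$ thus has upper box dimension at most $2(\kappa-1-\alpha)$. Since these sets cover $S$, we get $\dim_PS\le2(\kappa-1-\alpha)$.

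Conversely, let $d>\dim_PS$. Write the set of tilts of $S$ as a countable union of nonempty bounded sets $S^k$ of upper box dimension less than $d$. Let $\pi_{k,j}$ be uniform on a maximal $2^{-j}$-separated subset of $S^k$. For fixed $k$, this subset has $O(2^{jd}/j^2)$ points.

Let $\pi$ be proportional to $\sum_{k,j\ge1}w_kj^{-2}\pi_{k,j}$, with $\delta_1$ added in model (B). The weights $w_k>0$ are chosen summable and small enough for the moment condition. For $\lambda\in S^k$, we have $\pi([\lambda-2^{-j},\lambda+2^{-j}])\ge c_k2^{-jd}$ for some $c_k>0$, so (8) holds. Theorem 3, with $L(t)=\ln t-(\kappa-1)\ln\ln t$ for large $t$, shows that $\alpha=\kappa-1-d/2$ is attained on $S$. $\square$

## 6. A well-behaved model with a positive second-order term.

Theorem 1 holds in all well-behaved models, and one may ask whether its converse does too. The answer is no, because an arm may have two closest alternatives, both of which must be ruled out.

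Let $P$ be uniform on $\{0,\frac12,1\}$. The model consists of the distributions
$$Q^1_s=P+s(\delta_{1/2}-\delta_0),\qquad Q_s^2=P+s(\delta_1-\delta_{1/2}),\qquad0\le s<1/4 .$$
Both have expectation $(1+s)/2$, and
$$\mathrm{KL}(P,Q_s^1)=\mathrm{KL}(P,Q_s^2)=k(s):=-\tfrac13\ln(1-9s^2).$$
All masses are at least $1/12$, so $s\mapsto\mathrm{KL}(\nu,Q_s^i)$ is $12$-Lipschitz for every $\nu$ in the model. The model is therefore well behaved. As a submodel of (B), it admits $(\beta,\gamma)$-fast strategies.

**Theorem 7.** *In this model, let $\nu_a=P$ and let all other arms have distribution $Q^1_{1/8}$. There is $c>0$ such that every $(\beta,\gamma)$-fast strategy satisfies, for all large $T$,*
$$\mathcal K_a\,\mathbb E[N_a(T)]\ge\ln T+c\sqrt{\ln T}.$$

*Proof.* Here $\mathcal K_a=k(1/8)$. Let $s=1/8+2/\ln T$, and let $\mathbb P^i$ refer to the problem in which $\nu_a$ is replaced by $Q_s^i$. Write $N=N_a(T)$, $G=\{N\le T/2\}$ and $h=\mathbb 1_G+T^{-1}\mathbb 1_{G^c}$. As in (4), condition (1) and Markov's inequality give
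$$\mathbb P^i(G)\le2KC(\ln T)^\kappa/T,\qquad\mathbb E[\ln h]=-\mathbb P(G^c)\ln T=o(1).$$

Let $Z_i=\sum_{j\le N}\ln(P/Q_s^i)(X_{a,j})$ be the two log-likelihood ratios. A change of measure gives
$$\mathbb E\big[h\,e^{-\min\{Z_1,Z_2\}}\big]\le\mathbb E[he^{-Z_1}]+\mathbb E[he^{-Z_2}]=\mathbb E^1[h]+\mathbb E^2[h]=O\big((\ln T)^\kappa/T\big).$$
By Jensen's inequality, $\mathbb E[\min\{Z_1,Z_2\}]\ge\ln T-O(\ln\ln T)$.

By (F1), $\mathbb E[Z_i]=k(s)\mathbb E[N]$. Moreover $Z_1-Z_2=M_N$, where $M_n=\sum_{j\le n}\ln(Q_s^2/Q_s^1)(X_{a,j})$. Since $\min\{Z_1,Z_2\}=\frac12(Z_1+Z_2)-\frac12|M_N|$, we obtain
$$k(s)\,\mathbb E[N]\ge\ln T+\tfrac12\mathbb E|M_N|-O(\ln\ln T).\tag{13}$$

The steps of $M_n$ are centered and bounded, and their variance is bounded away from zero, uniformly for large $T$. By Hölder's inequality,
$$\mathbb E|M_n|\ge\mathbb E[M_n^2]^{3/2}\big/\mathbb E[M_n^4]^{1/2}\ge c\sqrt n .$$
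Take $n=\lfloor(\ln T)/2\rfloor$. Since $P\le4Q^1_s$, we have $\mathbb P(N<n)\le4^n\,\mathbb P^1(G)=O(T^{-1/4})$.

Finally, $N$ is a bounded stopping time for the filtration that reveals the rewards of arm $a$ one at a time, all other randomness being known from the start. As $|M_n|$ is a submartingale for this filtration,
$$\mathbb E|M_N|\ge\mathbb E|M_{\min\{N,n\}}|\ge\mathbb E|M_n|-O(n)\,\mathbb P(N<n)\ge c\sqrt{\ln T}.$$
We substitute this into (13) and use $k(s)=\mathcal K_a+O(1/\ln T)$. $\square$

## Appendix. Reminder of some classical facts.

**(F1) Chain rule** [8, Section 2.1]. The Kullback-Leibler divergence between the laws of the history up to round $t$ under $\underline\nu$ and $\underline\nu'$ equals $\sum_a\mathbb E_{\underline\nu}[N_a(t)]\,\mathrm{KL}(\nu_a,\nu_a')$.

**(F2) Donsker–Varadhan inequality.** For probability measures $P,Q$ and bounded $h\ge0$,
$$\int\ln h\,\mathrm dP\le\mathrm{KL}(P,Q)+\ln\int h\,\mathrm dQ .$$

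**(F3) Chernoff–Hoeffding bounds** (see, e.g., [4]). Let $D(x,m)=2(x-m)^2$ in model (B). In model (E), let
$$D(x,m)=\sup_{\theta\in\Theta}\big\{(\theta-\theta_m)x-b(\theta)+b(\theta_m)\big\}.$$
This function is positive for $x\ne m$, and it does not decrease when either argument moves away from the other. For $x,m$ in a range, $D(x,m)\ge(x-m)^2/(2V)$.

For rewards from the model with expectation $\mu$, the probabilities $\mathbb P(\overline X_n\ge x)$ for $x>\mu$, and $\mathbb P(\overline X_n\le x)$ for $x<\mu$, are at most $e^{-nD(x,\mu)}$. Consequently,
$$\mathbb P\big(\overline X_n<\mu,\ nD(\overline X_n,\mu)>z\big)\le e^{-z}.$$

**(F4) Ville's inequality.** A nonnegative martingale with mean $m_0$ ever reaches the level $z>0$ with probability at most $m_0/z$.

**(F5) Daley's renewal bound** [5]. If $\xi_1,\xi_2,\dots$ are i.i.d. real random variables with positive mean and finite second moment, then for all $y\ge0$,
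$$\sum_{n\ge0}\mathbb P(\xi_1+\dots+\xi_n\le y)\le\frac y{\mathbb E[\xi_1]}+\frac{\mathbb E[\xi_1^2]}{\mathbb E[\xi_1]^2}.$$
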